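\documentclass[12pt]{article}

\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ddc}{dd^c}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}

\title{Exponential mixing for K\"ahler automorphisms via smooth forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinh and Sibony proved that the equilibrium measure of an automorphism of a
compact K\"ahler manifold is exponentially mixing when the action on cohomology
is simple. We give a short proof of their theorem in every dimension, with no
loss in the rate. The estimates on super-potentials are replaced by Stokes'
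formula for smooth forms and the local integrability of $1/|z|$ on $\C$.
\end{abstract}

\section{Introduction}

Consider a holomorphic automorphism $f$ of a connected compact K\"ahler manifold
$(X,\omega)$, and put $k:=\dim X$. For $0\leq q\leq k$, write $d_q$ for the
spectral radius of $f^*$ on $H^{q,q}(X,\C)$. These numbers are the
{\it dynamical degrees} of $f$. One says that $f$ has {\it simple action on
cohomology} if some degree $d_p$ exceeds all the others and if $d_p$ is the only
eigenvalue of maximal modulus of $f^*$ on $H^{p,p}(X,\C)$, eigenvalues being
counted with multiplicity. As $d_0=d_k=1$, this forces $1\leq p\leq k-1$.

For such a map, Dinh and Sibony \cite{DSGreen,DSSuper} constructed Green currents
$T_+$ and $T_-$, of bidegrees $(p,p)$ and $(k-p,k-p)$, and an invariant
probability measure $\mu=T_+\wedge T_-$, called the {\it equilibrium measure}.
The purpose of this note is to give a simpler proof of the main theorem of their
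paper \cite{DSMix}. We obtain it in the following form.

\begin{theorem} \label{th_main}
Suppose that $f$ has simple action on cohomology. Let $\delta$ satisfy
$\max(d_{p-1},d_{p+1})<\delta<d_p$ and exceed the modulus of every eigenvalue of
$f^*$ on $H^{p,p}(X,\C)$ other than $d_p$. Then, for $0\leq\beta,\beta'\leq 2$,
there is a constant $A>0$ such that
$$|\langle \mu, (\varphi\circ f^n)\psi\rangle
-\langle\mu,\varphi\rangle\langle\mu,\psi\rangle|\leq
A\|\varphi\|_{\Cc^\beta}\|\psi\|_{\Cc^{\beta'}}
(d_p/\delta)^{-n\min(\beta,\beta')/4}$$
for all $\varphi\in\Cc^\beta(X)$, $\psi\in\Cc^{\beta'}(X)$ and $n\geq 0$.
\end{theorem}

The exponent in \cite{DSMix} is $\beta\beta'/8$, which is at most
$\min(\beta,\beta')/4$. So the original statement is contained in this one.

Like \cite{DSMix}, we follow Dinh's idea \cite{Dinh} of reading a correlation as
an integral over the diagonal $\Delta$ of $X\times X$, with $f$ acting on one
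factor and $f^{-1}$ on the other. The difference is that we do not work with the
Green currents. To estimate the correlation at time $2n$, we stop their
construction after $N$ steps, where $N$ is a fixed multiple of $n$. The error is
exponentially small, and what remains is the integral over $\Delta$ of a
{\it smooth} form. The $\ddc$ of this form is dominated by a positive closed form
with exponentially small class and at most exponentially large coefficients. An
elementary inequality then lets us replace $\Delta$ by its K\"unneth
decomposition, in which the two variables are separated.

Several ingredients of the original proof are thereby removed: the regularization
and deformation of currents, the H\"older continuity of the super-potentials of
Green currents and of wedge-products, the Green currents of the product map and
their uniqueness, and the spectral bounds on $H^{r,s}$ for $r\neq s$. Nor do we
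need to know beforehand that $\mu$ is mixing. Apart from textbook K\"ahler
geometry \cite{Demailly,Voisin}, we use only the description (\ref{eq_mu}) of
$\mu$ as a limit of smooth measures. This formula may also serve as the
definition of $\mu$, see Remark \ref{rk_def}.

When $X$ is a surface, the entropy of $f$ is $\log d_1$ by the theorems of Gromov
and Yomdin \cite{Gromov,Yomdin}. If it is positive, then $d_1$ and $1/d_1$ are
simple eigenvalues on $H^{1,1}(X,\C)$ and the remaining ones lie on the unit
circle, see Cantat \cite{Cantat}. As in \cite{DSMix}, one gets the following
consequence.

\begin{corollary}
For an automorphism of a compact K\"ahler surface with positive entropy, the
estimate of Theorem \ref{th_main} holds with $p=1$ and any $1<\delta<d_1$.
\end{corollary}

The theorem of Dinh and Sibony has been extended to other observables and to
correlations of higher order by Wu \cite{Wu}, Bianchi--Dinh \cite{BD},
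Vergamini--Wu \cite{VW} and Vergamini \cite{Vergamini}. The underlying
convergence of currents was refined by Bianchi--Boymurodov--Rakhimov \cite{BBR}.
These works all rely on super-potentials, and we do not reprove their extensions
here.

\section{A Green form for the diagonal} \label{section_diagonal}

Unless otherwise stated, forms are real and smooth. The class of a closed form
$S$ is denoted by $\{S\}$, and we fix a norm on each cohomology group. The sign
$\lesssim$ means $\leq$ up to a multiplicative constant.

Positivity of forms is meant in the strong sense \cite[Ch.~III]{Demailly}. We
write $|S|\leq S'$ when $S'+S$ and $S'-S$ are positive. Such inequalities can be
pulled back by holomorphic maps. They can also be multiplied: if $|S|\leq S'$ and
$|T|\leq T'$, then $|S\wedge T|\leq S'\wedge T'$, because
$$2(S'\wedge T'\pm S\wedge T)=(S'+S)\wedge(T'\pm T)+(S'-S)\wedge(T'\mp T).$$
Since $\omega^q$ is interior to the positive cone, every $(q,q)$-form $S$
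satisfies $|S|\lesssim\|S\|_\infty\,\omega^q$. The same is true on any compact
K\"ahler manifold.

Let $(x,y)$ denote a point of $X\times X$ and write $S\otimes T$ for
$S(x)\wedge T(y)$. Let $\Theta$ be the $(k,k)$-form cohomologous to $[\Delta]$
which is harmonic for the product metric. By the K\"unneth theorem, it is a sum
of tensor products of (complex) harmonic forms of pure bidegree. The next
inequality involves no dynamics. It takes the place of the logarithmic estimates
for super-potentials in \cite[Th.~3.2.6]{DSSuper} and \cite[Prop.~2.1]{DSMix},
and it is easier because it concerns only the current $[\Delta]$ and smooth test
forms.

\begin{proposition} \label{prop_diagonal}
Let $\Psi$ be a $(k,k)$-form and $R$ a positive closed $(k+1,k+1)$-form on
$X\times X$ such that $|\ddc\Psi|\leq R$. Then, for every $t\geq 0$,
$$\Big|\int_\Delta\Psi-\int_{X\times X}\Theta\wedge\Psi\Big|\leq
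A\big(t\,\|\{R\}\|+e^{-t}\|R\|_\infty\big),$$
with a constant $A$ that does not depend on $\Psi$, $R$ or $t$.
\end{proposition}

Let $\pi:Y\to X\times X$ be the blow-up of $\Delta$. The manifold $Y$ carries a
K\"ahler form $\omega_Y$, and the exceptional divisor $E$ is a $\P^{k-1}$-bundle
over $\Delta$, see \cite[Ch.~3]{Voisin}. Let $s$ be the canonical section of
$\mathcal{O}(E)$, and choose a Hermitian metric for which $u:=\log|s|\leq -1$.
With $\ddc=\frac{i}{\pi}\partial\overline\partial$, the Poincar\'e--Lelong formula
reads $\ddc u=[E]-\gamma$, where $\gamma$ is a smooth closed $(1,1)$-form. In
coordinates where $E=\{z_1=0\}$, the function $e^{|u|}$ is comparable to
$1/|z_1|$. Hence $e^{|u|}$ is integrable on $Y$.

The lemma below is due to Gillet--Soul\'e \cite[1.3.6]{GS}, see also \cite{BGS}.
It appears in this form in the proof of \cite[Prop.~2.1]{DSGreen}. We include the
argument.

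\begin{lemma} \label{lemma_green}
There are $(k-1,k-1)$-forms $\eta,\eta'$ on $Y$ such that, for every
$(k,k)$-form $\Psi$ on $X\times X$,
$$\int_\Delta\Psi-\int_{X\times X}\Theta\wedge\Psi
=\int_Y(u\eta+\eta')\wedge\pi^*(\ddc\Psi).$$
\end{lemma}

\begin{proof}
The class $\pi^*\{\Theta\}$ vanishes on $Y\setminus E$. By the Thom--Gysin exact
sequence, it is the direct image of a class in $H^{2k-2}(E,\R)$. By the
Leray--Hirsch theorem, the ring $H^*(E,\R)$ is generated by $\{\gamma\}|_E$ and
by the classes coming from $\Delta$. All of them extend to $Y$, since $\Delta$ is
a retract of $X\times X$. Hence $\pi^*\{\Theta\}=\{\gamma\wedge\eta\}$ for some
closed form $\eta$ on $Y$. By the Hodge decomposition, we can take $\eta$ of
bidegree $(k-1,k-1)$. The $\ddc$-lemma gives a form $\eta'$ with
$\ddc\eta'=\gamma\wedge\eta-\pi^*\Theta$. Thus
$\ddc(u\eta+\eta')=[E]\wedge\eta-\pi^*\Theta$, and the right hand side in the
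lemma equals
$$\int_E\eta\wedge\pi^*\Psi-\int_Y\pi^*(\Theta\wedge\Psi)
=c\int_\Delta\Psi-\int_{X\times X}\Theta\wedge\Psi.$$
Here $c$ is the integral of $\eta$ over a fibre of $E\to\Delta$, which is the
same for all fibres because $\eta$ is closed. Taking for $\Psi$ the closed form
$\omega^k\otimes 1$, we find $c=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_diagonal}]
Consider the positive measure $\sigma:=\omega_Y^{k-1}\wedge\pi^*R$ on $Y$. Its
mass is a linear function of $\{R\}$, so it is $\lesssim\|\{R\}\|$. Its density
is $\lesssim\|R\|_\infty$. Outside $E$, we have
$|u\eta+\eta'|\lesssim|u|\,\omega_Y^{k-1}$ and $|u|\leq t+e^{|u|-t}$. By Lemma
\ref{lemma_green}, the quantity to be estimated is at most a constant times
$$\int_Y|u|\,d\sigma\leq t\,\sigma(Y)+e^{-t}\int_Ye^{|u|}d\sigma
\lesssim t\,\|\{R\}\|+e^{-t}\|R\|_\infty,$$
where the last step uses the integrability of $e^{|u|}$.
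\end{proof}

\section{Convergence towards the equilibrium measure} \label{section_measure}

From now on, the hypotheses of Theorem \ref{th_main} are in force. The conditions
on $\delta$ are open, so some $\delta_0<\delta$ satisfies them too. Put
$\theta:=\delta_0/d_p<1$. On forms of any bidegree, define $L:=d_p^{-1}f^*$ and
$\Lambda:=d_p^{-1}f_*$, where $f_*=(f^{-1})^*$. The hypotheses give
\begin{equation} \label{eq_norms}
\|L^n\|\lesssim 1 \ \mbox{ on } H^{p,p}(X,\R),\qquad
\|L^n\|\lesssim\theta^n \ \mbox{ on } H^{q,q}(X,\R) \mbox{ for } q=p\pm1.
\end{equation}
They also show that the image $H_0$ of $L-\mathrm{id}$ in $H^{p,p}(X,\R)$ is an
invariant hyperplane, on which $L$ has spectral radius less than $\theta$. By
Poincar\'e duality, $f^{-1}$ satisfies the same hypotheses with $k-p$ in place of
$p$, and with the same $\theta$. So each statement on $L$ has a counterpart for
$\Lambda$.

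Consider the positive closed forms
$$S_m^+:=L^m(\omega^p)\quad\mbox{and}\quad S_n^-:=\Lambda^n(\omega^{k-p}).$$
By (\ref{eq_norms}), their classes are bounded, and hence so are the masses of
the measures $S_m^+\wedge S_n^-$.

We recall how $\mu$ is defined in \cite[Sections 3.3 and 4]{DSSuper}. Up to
positive factors, $T_+$ and $T_-$ are the weak limits of $S_m^+$ and $S_n^-$. The
product $T_+\wedge S$ depends continuously on the positive closed current $S$,
and is the usual product when $S$ is smooth. Therefore, after multiplying
$\omega$ by a positive constant, the invariant probability measure
$\mu=T_+\wedge T_-$ is given by
\begin{equation} \label{eq_mu}
\mu=\lim_{n\to\infty}\lim_{m\to\infty}S_m^+\wedge S_n^-.
\end{equation}
Our goal in this section is to estimate the speed of this convergence.

\begin{proposition} \label{prop_measure}
For each closed $(p,p)$-form $\alpha$, there are constants $c\in\R$ and $A>0$
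such that
$$|\langle L^m\alpha\wedge S_n^--c\mu,\varphi\rangle|\leq
A(\theta^m+\theta^n)\|\varphi\|_{\Cc^2}$$
for all $m,n\geq 0$ and all smooth functions $\varphi$. If $\alpha=\omega^p$,
then $c=1$.
\end{proposition}

We begin with the classes in $H_0$. The argument is a version for smooth forms of
the $\ddc$-method by which Green currents are constructed in \cite{DSGreen}.

\begin{lemma} \label{lemma_contract}
If $\alpha$ is a closed $(p,p)$-form with $\{\alpha\}\in H_0$, then
$$|\langle L^m\alpha\wedge S_n^-,\varphi\rangle|\lesssim
\theta^m\|\varphi\|_{\Cc^2},$$
uniformly in $m,n\geq 0$ and in the smooth function $\varphi$.
\end{lemma}

\begin{proof}
Assume that $\|\varphi\|_{\Cc^2}\leq 1$, so that $|\ddc\varphi|\lesssim\omega$.
If $\{\alpha\}=0$, write $\alpha=\ddc U$ with a $(p-1,p-1)$-form $U$. Since
$|U|\lesssim\omega^{p-1}$, Stokes' formula gives
$$|\langle L^m\alpha\wedge S_n^-,\varphi\rangle|
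=\Big|\int_X L^mU\wedge\ddc\varphi\wedge S_n^-\Big|
\lesssim\int_X L^m(\omega^{p-1})\wedge\omega\wedge S_n^-.$$
The last integral is a cup-product, and it is $\lesssim\theta^m$ by
(\ref{eq_norms}).

If $\{\alpha\}\neq 0$, choose closed forms
$\alpha_1=\alpha,\alpha_2,\ldots,\alpha_h$ of bidegree $(p,p)$ whose classes are
a basis of $H_0$. There is a matrix $M$, of spectral radius less than $\theta$,
such that the forms $L\alpha_i-\sum_jM_{ij}\alpha_j$ are exact. Let $v_m\in\R^h$
be the vector with coordinates $\langle L^m\alpha_i\wedge S_n^-,\varphi\rangle$.
The first case, applied to these exact forms, gives
$\|v_{m+1}-Mv_m\|\lesssim\theta^m$. Moreover, $\|v_0\|\lesssim 1$ because
$|\alpha_i|\lesssim\omega^p$. Both bounds are uniform in $n$ and $\varphi$. It
follows that
$$\|v_m\|\lesssim\|M^m\|+\sum_{j=0}^{m-1}\|M^j\|\,\theta^{m-1-j}
\lesssim\theta^m,$$
since the series $\sum_j\theta^{-j}\|M^j\|$ converges.
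\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_measure}]
Assume that $\|\varphi\|_{\Cc^2}\leq 1$ and put
$a_{m,n}:=\langle S_m^+\wedge S_n^-,\varphi\rangle$. Lemma \ref{lemma_contract},
applied to $L(\omega^p)-\omega^p$, gives $|a_{m+1,n}-a_{m,n}|\lesssim\theta^m$.
Its counterpart for $f^{-1}$ gives $|a_{m,n+1}-a_{m,n}|\lesssim\theta^n$. Summing
these inequalities and using (\ref{eq_mu}), we get
$$|a_{m,n}-\langle\mu,\varphi\rangle|\lesssim\theta^m+\theta^n.$$
This is the case $\alpha=\omega^p$.

As $\mu\neq 0$, the lemma also shows that $\{\omega^p\}$ lies outside the
hyperplane $H_0$. For a general $\alpha$, we can therefore choose $c$ with
$\{\alpha-c\,\omega^p\}\in H_0$. It remains to apply the lemma to
$\alpha-c\,\omega^p$.
\end{proof}

\section{Exponential mixing} \label{section_mixing}

We now combine the two propositions to obtain Theorem \ref{th_main}. Let
$G(x,y):=(f(x),f^{-1}(y))$. For a continuous function $\Phi$ on $X\times X$, put
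$$I_n(\Phi):=\int_X\Phi\big(f^n(x),f^{-n}(x)\big)\,d\mu(x)
-\langle\mu\otimes\mu,\Phi\rangle.$$
We claim that, for $\Phi$ smooth and $n\geq 1$,
\begin{equation} \label{eq_claim}
|I_n(\Phi)|\lesssim n\theta^n\|\Phi\|_{\Cc^2}.
\end{equation}
Throughout this section, constants are independent of $n$ and $\Phi$.

Since $\mu$ is invariant, $I_n$ vanishes on functions of $x$ alone. Subtracting
from $\Phi$ the smooth function $x\mapsto\langle\mu,\Phi(x,\cdot)\rangle$, whose
$\Cc^2$-norm is $\lesssim\|\Phi\|_{\Cc^2}$, and normalizing, we may assume that
\begin{equation} \label{eq_mean}
\|\Phi\|_{\Cc^2}\leq 1\quad\mbox{and}\quad
\langle\mu,\Phi(x,\cdot)\rangle=0\ \mbox{ for every } x\in X.
\end{equation}
Let $B$ be the norm of $G^*$ on $\Cc^2(X\times X)$, and fix an integer $l\geq 2$
with $B\theta^l\leq\theta$. Define
$$N:=ln\quad\mbox{and}\quad\Psi:=(\Phi\circ G^n)\,S_N^+\otimes S_N^-.$$

\medskip\noindent
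{\bf From $\mu$ to the smooth form $\Psi$.}
The restriction of $S_N^+\otimes S_N^-$ to $\Delta\simeq X$ is
$S_N^+\wedge S_N^-$, and the restriction of $\Phi\circ G^n$ has $\Cc^2$-norm
$\lesssim B^n$. By Proposition \ref{prop_measure} for $\alpha=\omega^p$,
\begin{equation} \label{eq_one}
\Big|I_n(\Phi)-\int_\Delta\Psi\Big|\lesssim B^n\theta^N\leq\theta^n.
\end{equation}

\medskip\noindent
{\bf From $\Delta$ to $\Theta$.}
We have $|\ddc\Phi|\leq C(\omega\otimes 1+1\otimes\omega)$ for some constant $C$.
Pull this inequality back by $G^n$ and multiply it by the positive closed form
$S_N^+\otimes S_N^-$. We obtain $|\ddc\Psi|\leq R$, where
$$R:=C\,L^n(\omega\wedge S_{N-n}^+)\otimes S_N^-
+C\,S_N^+\otimes\Lambda^n(\omega\wedge S_{N-n}^-).$$
This form is positive and closed. The operators $L^n$ and $\Lambda^n$ act here on
bounded classes of bidegrees $(p+1,p+1)$ and $(k-p+1,k-p+1)$ respectively. So
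(\ref{eq_norms}) and its counterpart for $\Lambda$ give
$\|\{R\}\|\lesssim\theta^n$. On the other hand, the differentials of $f^{\pm j}$
grow at most exponentially with $j$, and $N=ln$. Hence
$\|R\|_\infty\lesssim e^{bn}$ for some constant $b\geq 0$. Proposition
\ref{prop_diagonal} with $t:=n(b+|\log\theta|)$ yields
\begin{equation} \label{eq_two}
\Big|\int_\Delta\Psi-\int_{X\times X}\Theta\wedge\Psi\Big|\lesssim n\theta^n.
\end{equation}

\medskip\noindent
{\bf Separation of the variables.}
Only the component of $\Theta$ of bidegree $(p,p)$ in $y$ contributes to
$\Theta\wedge\Psi$. This component is real, so it is a fixed finite sum of terms
$\alpha'\otimes\alpha$, where $\alpha'$ and $\alpha$ are real closed forms of
bidegrees $(k-p,k-p)$ and $(p,p)$. For each of them, the change of variables
$G^n$ gives
$$\int_{X\times X}(\alpha'\otimes\alpha)\wedge\Psi
=\int_{X\times X}\Phi\cdot(S_{N-n}^+\wedge\Lambda^n\alpha')\otimes
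(L^n\alpha\wedge S_{N-n}^-).$$
Integrate first in $y$. Since $N-n\geq n$, Proposition \ref{prop_measure} and
(\ref{eq_mean}) show that
$$|\langle L^n\alpha\wedge S_{N-n}^-,\Phi(x,\cdot)\rangle|\lesssim\theta^n$$
uniformly in $x$. The measure in $x$ has bounded total variation, because
$|S_{N-n}^+\wedge\Lambda^n\alpha'|\lesssim S_{N-n}^+\wedge S_n^-$. Therefore
\begin{equation} \label{eq_three}
\Big|\int_{X\times X}\Theta\wedge\Psi\Big|\lesssim\theta^n.
\end{equation}
Adding (\ref{eq_one}), (\ref{eq_two}) and (\ref{eq_three}) proves the claim
(\ref{eq_claim}).

\medskip\noindent
{\bf H\"older observables.}
Put $\epsilon:=(\delta/d_p)^{n/2}$. Since $\theta<\delta/d_p$, the claim gives
$|I_n(\Phi)|\lesssim\epsilon^2\|\Phi\|_{\Cc^2}$ for smooth $\Phi$. This bound is
trivially true for $n=0$ as well.

Now let $\Phi$ be of class $\Cc^\lambda$ with $0\leq\lambda\leq 2$. A partition
of unity and convolution in charts with an even kernel, at a scale proportional
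to $\epsilon$, give a smooth function $\Phi_\epsilon$ such that
$$\|\Phi-\Phi_\epsilon\|_\infty\lesssim\epsilon^\lambda\|\Phi\|_{\Cc^\lambda}
\quad\mbox{and}\quad
\|\Phi_\epsilon\|_{\Cc^2}\lesssim\epsilon^{\lambda-2}\|\Phi\|_{\Cc^\lambda}.$$
Consequently,
$$|I_n(\Phi)|\leq 2\|\Phi-\Phi_\epsilon\|_\infty+|I_n(\Phi_\epsilon)|
\lesssim(d_p/\delta)^{-n\lambda/2}\|\Phi\|_{\Cc^\lambda}.$$
Take $\lambda:=\min(\beta,\beta')$ and $\Phi(x,y):=\varphi(x)\psi(y)$. Then
$\|\Phi\|_{\Cc^\lambda}\lesssim\|\varphi\|_{\Cc^\beta}\|\psi\|_{\Cc^{\beta'}}$
and, by the invariance of $\mu$,
$$I_n(\Phi)=\langle\mu,(\varphi\circ f^{2n})\psi\rangle
-\langle\mu,\varphi\rangle\langle\mu,\psi\rangle.$$
This is Theorem \ref{th_main} at the even time $2n$. The same estimate with
$\varphi\circ f$ in place of $\varphi$ gives it at time $2n+1$.
\hfill$\square$

\begin{remark} \label{rk_def} \rm
The results quoted from \cite{DSSuper} serve only to identify the limit
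(\ref{eq_mu}) with $T_+\wedge T_-$. That the limit exists follows from the bounds
on the increments of $a_{m,n}$ in the proof of Proposition \ref{prop_measure}. It
is a positive measure, and it is invariant because
$f^*(S_m^+\wedge S_n^-)=S_{m+1}^+\wedge S_{n-1}^-$. To see that it is not zero,
choose closed forms $\alpha,\alpha'$ of bidegrees $(p,p)$ and $(k-p,k-p)$ with
$L\{\alpha\}=\{\alpha\}$ and $\int_X\alpha\wedge\alpha'=1$. Then
$$1=\int_XL^{m+n}\alpha\wedge\alpha'=\int_XL^m\alpha\wedge\Lambda^n\alpha'
\lesssim\int_XS_m^+\wedge S_n^-.$$
So, if (\ref{eq_mu}) is taken as the definition, both the construction of $\mu$
and its exponential mixing are obtained without any earlier result from complex
dynamics.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBR}
Bianchi F., Boymurodov S., Rakhimov K., Convergence towards Green currents and
supports of measures of large entropy on K\"ahler manifolds, arXiv:2606.08746.

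\bibitem{BD}
Bianchi F., Dinh T.-C., Exponential mixing of all orders and CLT for
automorphisms of compact K\"ahler manifolds, arXiv:2304.13335.

\bibitem{BGS}
Bost J.-B., Gillet H., Soul\'e C., Heights of projective varieties and positive
Green forms, {\it J. Amer. Math. Soc.} {\bf 7} (1994), 903--1027.

\bibitem{Cantat}
Cantat S., Dynamique des automorphismes des surfaces K3, {\it Acta Math.}
{\bf 187} (2001), 1--57.

\bibitem{Demailly}
Demailly J.-P., {\it Complex analytic and differential geometry}, online book,
Institut Fourier, Grenoble.

\bibitem{Dinh}
Dinh T.-C., Decay of correlations for H\'enon maps, {\it Acta Math.} {\bf 195}
(2005), 253--264.

\bibitem{DSGreen}
Dinh T.-C., Sibony N., Green currents for holomorphic automorphisms of compact
K\"ahler manifolds, {\it J. Amer. Math. Soc.} {\bf 18} (2005), 291--312.

\bibitem{DSSuper}
Dinh T.-C., Sibony N., Super-potentials for currents on compact K\"ahler
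manifolds and dynamics of automorphisms, {\it J. Algebraic Geom.} {\bf 19}
(2010), 473--529.

\bibitem{DSMix}
Dinh T.-C., Sibony N., Exponential mixing for automorphisms on compact K\"ahler
manifolds, {\it Contemp. Math.} {\bf 532} (2010), 107--114; arXiv:0907.3794.

\bibitem{GS}
Gillet H., Soul\'e C., Arithmetic intersection theory, {\it Publ. Math. IH\'ES}
{\bf 72} (1990), 93--174.

\bibitem{Gromov}
Gromov M., On the entropy of holomorphic maps, {\it Enseign. Math.} {\bf 49}
(2003), 217--235.

\bibitem{Vergamini}
Vergamini M., log-H\"older regularity of currents and equidistribution towards
Green currents, arXiv:2510.00789.

\bibitem{VW}
Vergamini M., Wu H., Exponential mixing of all orders on K\"ahler manifolds:
(quasi-)plurisubharmonic observables, {\it Math. Z.} {\bf 312} (2026), article 118.

\bibitem{Voisin}
Voisin C., {\it Hodge theory and complex algebraic geometry I}, Cambridge
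University Press, 2002.

\bibitem{Wu}
Wu H., Exponential mixing property for automorphisms of compact K\"ahler
manifolds, {\it Ark. Mat.} {\bf 59} (2021), 213--227.

\bibitem{Yomdin}
Yomdin Y., Volume growth and entropy, {\it Israel J. Math.} {\bf 57} (1987),
285--300.

\end{thebibliography}

\end{document}
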